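\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bbm,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kf}{\mathbb{K}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\hA}{\widehat{\mathbf{A}}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\grdim}{grdim}
\DeclareMathOperator{\rev}{rev}
\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
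\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Categorification of bosonic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We categorify the bosonic extension of a quantum group in every symmetrizable Kac--Moody type and over every field. The category is monoidal and triangulated, and is a localization of the homotopy category of a diagrammatic category. It has a rigid subcategory whose duality and Euler form lift the duality and the bilinear form of the algebra. In finite type this subcategory has a rigid abelian heart, whose Grothendieck ring is the lattice spanned by ordered products of dual canonical basis elements. We prove that this lattice is a ring only in finite type, and that no additive categorification has both adjoint generators and the expected indecomposable objects.
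\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $C$ be a symmetrizable generalized Cartan matrix. The subject of this paper is a graded monoidal category $\cT(C)$ whose Grothendieck ring is the bosonic extension $B_\Z(C)$. We obtain it from generators and relations by a localization, and we compute the morphisms between a set of generating objects. In finite type it contains a rigid abelian category built from $\Z$ copies of the category of finite-dimensional modules over Khovanov--Lauda--Rouquier (KLR) algebras.

\subsection{Bosonic extensions}
The algebra $B_\Z(C)$ is generated by copies of $U_q^+(C)$ indexed by an integer, which we call the level. Two adjacent levels generate Kashiwara's quantum boson algebra $B(C)$ \cite{Kas}, and distant levels $q$-commute. Hernandez and Leclerc found these relations in type $ADE$ as a presentation of a quantum Grothendieck ring of modules over the quantum loop algebra \cite{HL}. In the other finite types the algebra is the quantum virtual Grothendieck ring \cite{JLO}. Kashiwara, Kim, Oh and Park defined it for all $C$, together with a bilinear form and a lattice $\Lambda(C)$ spanned by ordered products of dual canonical basis elements \cite{KKOP}.

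Several categorifications are known. The category of Hernandez and Leclerc is rigid and abelian, but it is ungraded, so its Grothendieck ring is the specialization at $q=1$. Kang, Kashiwara and Kim built a graded version in type $A$ by localizing KLR modules \cite{KKK}. For symmetric $C$, Bi categorified the subalgebras attached to positive braids, using KLR modules for a larger Cartan matrix \cite{Bi}. In type $ADE$ these include the subalgebras generated by finitely many consecutive levels. We know of no earlier categorification of the whole algebra outside type $ADE$.

Our starting point is the theorem of Qunell \cite{Qu} that two levels are categorified, for every symmetrizable $C$, by an additive monoidal category $\mathcal B(C)$. In that category $E_{i,1}$ is right dual to $E_{i,0}$, and the boson relation is a direct sum decomposition. Qunell also gave a diagrammatic formula for the form on all of $B_\Z(C)$ and defined a basis $S_\Z$ with positive structure constants. That paper suggests that $S_\Z$ consists of the indecomposable objects of an additive categorification of $B_\Z(C)$, and leaves the construction open.

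\subsection{Main results}
We follow the plan of \cite{Qu}: generators and relations, a spanning set, nondegeneracy, and a localization. The difference is that we omit the caps and reverse the crossings between levels. The boson relation then becomes a nonsplit exact sequence
\[0\to \kf[x]\otimes\1\to E_{i,n+1}E_{i,n}\to q_i^{-2}E_{i,n}E_{i,n+1}\to0,\]
and all levels can be treated at once. The following results hold over any field and for any KLR parameters. The first combines Theorems \ref{thm:hom}, \ref{thm:loc}, \ref{thm:K0} and \ref{thm:exact}.

\begin{thmA}
For every symmetrizable $C$ there is a graded monoidal triangulated category $\cT(C)$, with generating objects $E_{i,n}$, which has the following properties.
\begin{enumerate}
\item $K_0(\cT(C))$ is the divided power form of $B_\Z(C)$ over $\Z((q))$.
\item Let $Y$ and $W$ be words in the generators, with the levels of $Y$ weakly decreasing. Then $\Hom^\bullet(Y,W[s])=0$ for $s\ne0$, and $\Hom^\bullet(Y,W)$ has graded dimension $(Y,W)_\Z$.
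\item The words lie in an exact monoidal subcategory, all of whose objects are filtered by sums of shifts of indecomposable objects $\nabla_\bb$. The classes of the $\nabla_\bb$ form the basis $S_\Z$.
\end{enumerate}
\end{thmA}

Duals appear when we pass to the cones of the dots. The next result combines Theorems \ref{thm:rigid} and \ref{thm:heart}.

\begin{thmB}
There is a rigid monoidal triangulated subcategory $\cR(C)\subset\cT(C)$ with finite-dimensional Hom spaces and $\Q(q)\otimes K_0(\cR(C))\simeq B_\Z(C)$. Its duality lifts the antiautomorphism $\mathcal D$, and its Euler form is $(*,*)_\Z$. If $C$ is of finite type, then $\cR(C)$ has a $t$-structure whose heart is a rigid monoidal abelian category of finite length with Grothendieck ring $\Lambda(C)$.
\end{thmB}

One would like to replace ``exact'' by ``additive'' in Theorem A, and to remove the finite type hypothesis from Theorem B. Proposition \ref{prop:noadd} and Theorem \ref{thm:lattice} show that neither is possible.

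\begin{thmC}
\begin{enumerate}
\item There is no additive categorification of $B_\Z(C)$ in which each $E_{i,n+1}$ is right dual to $E_{i,n}$ and the indecomposable objects give the basis $S_\Z$.
\item The lattice $\Lambda(C)$ is closed under multiplication if and only if $C$ is of finite type.
\end{enumerate}
\end{thmC}

In finite type our simple objects give a basis of $\Lambda(C)$ with positive structure constants. We expect that in type $ADE$ and characteristic zero it is the global basis of \cite{KKOP}, up to powers of $q$, but we do not prove this.

\subsection{Organization}
Section \ref{sec:back} collects the results that we quote. Section \ref{sec:cat} constructs $\cT(C)$ and proves Theorem A. Section \ref{sec:dual} treats duals and the $t$-structure, and Section \ref{sec:obs} proves Theorem C.

\section{Background}\label{sec:back}
\subsection{General notation}
Fix a field $\kf$, and put $\bA=\Z[q,q^{-1}]$ and $\hA=\Z((q))$. We expand rational functions as Laurent series in $q$, and we compare series coefficientwise. The shift of a graded vector space is $(qV)_r=V_{r-1}$. We call $V$ \emph{Laurentian} if it is bounded below and finite-dimensional in each degree. In a graded category, $\Hom^\bullet(X,Y)_r=\Hom(q^rX,Y)$. Modules are graded right modules.

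We write monoidal products by juxtaposition. A right dual $X^\vee$ of $X$ comes with a unit $\1\to X^\vee X$ and a counit $XX^\vee\to\1$. A monoidal category is \emph{rigid} if all objects have left and right duals.

\subsection{Quantum algebras}
Let $C$ be indexed by a finite set $I$, and write $(\alpha_i,\alpha_j)=d_iC_{ij}$ and $q_i=q^{d_i}$. Let $U^+=U_q^+(C)$ be the $\Q(q)$-algebra with generators $E_i$ and the quantum Serre relations. Lusztig's form \cite{Lus} is symmetric and nondegenerate. On monomials it is
\begin{equation}\label{eq:lus}
(E_\bi,E_\bj)_L=\prod_k\frac1{1-q_{i_k}^2}\sum_{w\bi=\bj}\ \prod_{k<l,\ w(k)>w(l)}q^{-(\alpha_{i_k},\alpha_{i_l})}.
\end{equation}
Let $U^+_\bA$ be the $\bA$-subalgebra generated by the divided powers, and let $U^*_\bA\subset U^+$ be its dual lattice. We write $u\mapsto\bar u$ for the $q$-antilinear automorphism of $U^+$ fixing the $E_i$, and $\rev$ for the linear antiautomorphism fixing them.

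A \emph{letter} is a pair $(i,n)\in I\times\Z$, with \emph{color} $i$ and \emph{level} $n$. For letters $a=(i,m)$ and $b=(j,n)$ with $m\geq n$, put
\[t_{ab}=-(-1)^{m-n}(\alpha_i,\alpha_j),\qquad \varepsilon_{ab}=\delta_{ij}\delta_{m,n+1}.\]

\begin{defn}
The \emph{bosonic extension} $B_\Z(C)$ is the $\Q(q)$-algebra generated by elements $E_a$, one for each letter, subject to the quantum Serre relations within each level and to
\begin{equation}\label{eq:boson}
E_aE_b=q^{-t_{ab}}E_bE_a+\frac{\varepsilon_{ab}}{1-q_i^2}\qquad(a=(i,m),\ b=(j,n),\ m>n).
\end{equation}
\end{defn}

Let $G_n:U^+\to B_\Z(C)$ be the homomorphism $E_i\mapsto E_{i,n}$. Multiplying the images of the $G_n$, in either increasing or decreasing order, identifies $B_\Z(C)$ with the restricted tensor product of $\Z$ copies of $U^+$ \cite[Corollary 4.4]{KKOP}. Each order therefore defines a \emph{constant term} $B_\Z(C)\to\Q(q)$. Let $\mathcal D$ be the $q$-antilinear antiautomorphism with $\mathcal D(E_{i,n})=E_{i,n+1}$. The form $(X,Y)_\Z$ is the constant term of $\mathcal D(X)Y$ for the increasing order.

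Let $\Lambda(C)$ be the $\bA$-span of the decreasing products $\cdots G_1(u_1)G_0(u_0)\cdots$ with all $u_n\in U_\bA^*$. The generators used in \cite{KKOP} are $f_{i,n}=(-1)^nq_i^{-1}(1-q_i^2)E_{i,n}$, and $\Lambda(C)$ is the lattice defined there, up to powers of $q^{1/2}$ in each weight space.

We identify a word in the letters with the corresponding monomial. A word is \emph{decreasing} or \emph{increasing} if its levels are weakly so from left to right. Its \emph{content} is $\nu=(\nu_n)_{n\in\Z}$, where $\nu_n\in\N[I]$ counts the colors in level $n$. Its length is $|\nu|=\sum_n|\nu_n|$.

\begin{defn}
Let $Y$ be a decreasing word and $W$ any word. A \emph{pattern} $\pi:Y\to W$ consists of a letter-preserving injection of the positions of $Y$ into those of $W$, and a partition of the other positions of $W$ into \emph{cups}. A cup is a pair of positions carrying letters $(i,n+1)$ and $(i,n)$. The \emph{strands} of $\pi$ are the positions of $Y$ and the cups. The pattern is \emph{admissible} if the end of higher level is on the left in every cup.
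\end{defn}

Draw an admissible pattern with $Y$ at the bottom, so that no strand crosses itself and no two strands cross twice. Give a crossing with lower ends $a,b$, read from left to right, the degree $t_{ab}$ if the level of $a$ is at least that of $b$, and the degree $-t_{ba}$ otherwise. Let $\deg\pi$ be the sum of these degrees. The following is a case of the graphical formula in \cite[Section 4]{Qu}.

\begin{prop}[\cite{Qu}]\label{prop:form}
If $Y$ is decreasing, then
\[(Y,W)_\Z=\sum_{\pi:Y\to W\text{ admissible}}q^{\deg\pi}\prod_{s}\frac1{1-q_{i(s)}^2},\]
where $s$ runs over the strands of $\pi$ and $i(s)$ is the color of $s$.
\end{prop}

In particular $(G_n(u),G_n(v))_\Z=(\bar u,v)_L$.

\subsection{KLR algebras}
Fix polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ over $\kf$ with $Q_{ii}=0$. For $i\neq j$ we require that the coefficient of $u^{-C_{ij}}$ is nonzero, and that $Q_{ij}$ is homogeneous of degree $-2(\alpha_i,\alpha_j)$ when $u,v$ have degrees $2d_i,2d_j$. The KLR algebra $H_\alpha$ is the algebra of dots and crossings on sequences of weight $\alpha$, with the relations (R1)--(R3) below in level $0$. We use the following facts from \cite{KL1,KL2,Rou}.
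\begin{itemize}
\item[(K1)] After choosing reduced expressions, the elements $\tau_wx^{\mathbf a}1_\bi$ form a basis of $H_\alpha$. The polynomials in the dots which are symmetric in each color are central.
\item[(K2)] The finitely generated projective modules categorify $U^+_\bA$. Up to shift, each $H_\alpha$ has finitely many simple modules, and these are finite-dimensional and absolutely simple. The finite-dimensional modules categorify $U_\bA^*$.
\end{itemize}
Let $S$ be the basis of $U_\bA^+$ given by the indecomposable projective modules, for a fixed choice of shifts. The basis $S_\Z$ of \cite{Qu} consists of the increasing products $\cdots G_0(b_0)G_1(b_1)\cdots$ with $b_n\in S$ and $b_n=1$ for almost all $n$. We need two more facts in Section \ref{sec:dual}.
\begin{itemize}
\item[(K3)] The linear dual of an induction product of finite-dimensional modules is, up to shift, the product of their duals in the opposite order \cite[Theorem 2.2]{LV}.
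\item[(K4)] In finite type, $H_\alpha$ has finite global dimension \cite{Kat,McN,BKM}.
\end{itemize}

\section{The bosonic extension category}\label{sec:cat}
\subsection{An intermediate category}
We write $x_k$ and $\tau_k$ for a dot in position $k$ and a crossing in positions $k,k+1$, counted from the left.

\begin{defn}\label{def:A}
Let $\cA$ be the strict monoidal category, enriched in graded vector spaces, generated by objects $E_a$ and by the morphisms
\begin{align*}
x&:E_{i,n}\to E_{i,n}&&\text{of degree }2d_i,\\
\tau&:E_aE_b\to E_bE_a&&\text{of degree }t_{ab},\text{ for }a=(i,m),\ b=(j,n),\ m\geq n,\\
\eta=\eta_{i,n}&:\1\to E_{i,n+1}E_{i,n}&&\text{of degree }0.
\end{align*}
The relations are as follows.
\begin{itemize}
\item[(R1)] On $E_aE_b$ as above, $\tau x_1-x_2\tau=x_1\tau-\tau x_2=(-1)^n\delta_{ab}$.
\item[(R2)] On $E_{i,n}E_{j,n}$, $\tau^2=Q_{ij}(x_1,x_2)$.
\item[(R3)] On a decreasing word $E_aE_bE_c$, the difference $\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$ is zero if $a\ne c$. If $a=c=(i,n)$ and $b=(j,n)$, it is
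\[(-1)^n\frac{Q_{ij}(x_1,x_2)-Q_{ij}(x_3,x_2)}{x_1-x_3}.\]
\item[(R4)] $x_1\eta=x_2\eta$ and $\tau\eta=0$.
\item[(R5)] $\tau_1\eta_{ij}=\tau_3\eta_{ji}$, where $\eta_{ij}=(E_{i,n+1}\,\eta_{j,n}\,E_{i,n})\circ\eta_{i,n}$ is a pair of nested cups.
\item[(R6)] If $c$ has level greater than $n$, then $\tau_2\tau_1\circ(E_c\,\eta_{i,n})=\eta_{i,n}E_c$. If $c$ has level at most $n$, then $\tau_1\tau_2\circ(\eta_{i,n}E_c)=E_c\,\eta_{i,n}$.
\end{itemize}
We write $\cA(Y,W)$ for the graded space of morphisms.
\end{defn}

Multiplying the crossings of equal colors by $(-1)^n$ turns the relations in level $n$ into those in level $0$. So there is a monoidal functor $\iota_n$ from the KLR category to level $n$ of $\cA$. Through these functors, $H_\nu=\bigotimes_nH_{\nu_n}$ acts on the decreasing words of content $\nu$.

\subsection{Spanning sets}
For a word $W$, let $W^\downarrow$ and $W^\uparrow$ be the decreasing and increasing words obtained by sorting $W$ without changing the order within any level. A reduced expression for a permutation, applied to a decreasing word, uses only crossings that exist in $\cA$. By (R3), the resulting morphism is independent of the expression unless three strands of one level cross pairwise. In particular, sorting defines a canonical morphism $\psi_W:W^\downarrow\to W$.

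Let $Y$ be decreasing, and let $\bk=(\bk_n)$ be a family of sequences of colors, almost all empty. Define $c_\bk:Y\to Y_\bk$ by inserting, for each $n$, nested cups $\eta_{i,n}$ with colors $\bk_n$ between the letters of level greater than $n$ and the others. The word $Y_\bk$ is decreasing. Its level $n$ consists of three consecutive blocks: right ends of cups, letters of $Y$, and left ends of cups.

\begin{lem}\label{lem:span}
If $Y$ is decreasing and $W$ has content $\nu$, then $\cA(Y,W)$ is spanned by the morphisms $\psi_W\circ h\circ c_\bk$ with $h\in H_\nu$.
\end{lem}
\begin{proof}
These spans contain the identity of $Y$. It suffices to show that they are preserved, as $W$ varies, by composing with a generator in any position.

A dot passes through $\psi_W$ by (R1). If $\tau_k$ crosses different levels, then $\tau_k\psi_W=\psi_{s_kW}$. If it crosses equal levels, then the two letters come from adjacent positions $l,l+1$ of $W^\downarrow$. In this case $\tau_k\psi_W=\psi_{s_kW}\tau_l$, since both sides are reduced expressions for one permutation with a single crossing of equal levels. This settles dots and crossings.

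Now let $W=XZ$, and compose with $X\eta Z$, where $\eta=\eta_{i,n}$. Write $X^\downarrow=X_+X_-$ and $Z^\downarrow=Z_+Z_-$, where $+$ denotes the levels greater than $n$. Then
\[\psi_W=(\psi_X\,\psi_Z)\circ(X_+\,\chi\,Z_-)\circ(\psi_{X_+Z_+}\,\psi_{X_-Z_-}),\]
where $\chi:Z_+X_-\to X_-Z_+$ crosses the two blocks. The cup commutes with the first factor. By (R6), $X_-\eta Z_+$ is $\eta X_-Z_+$ followed by crossings, and $\eta Z_+X_-$ is $Z_+\eta X_-$ followed by crossings. Hence $(X_-\eta Z_+)\circ\chi$ is $Z_+\eta X_-$ followed by crossings.

The cup now lies between the levels greater than $n$ and the others. It therefore commutes with the last factor of $\psi_W$ and with $h$, and its composite with $c_\bk$ is some $c_{\bk'}$. We have obtained $c_{\bk'}$ followed by dots and crossings, and the previous paragraphs apply.
\end{proof}

\begin{cor}\label{cor:upper}
If $Y$ and $W$ are decreasing, then $\cA(Y,W)$ is spanned by a set containing one diagram for each admissible pattern and each choice of a number of dots on every strand. Moreover $\grdim\cA(Y,W)\leq(Y,W)_\Z$.
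\end{cor}
\begin{proof}
By (K1), we may take $h=\tau_wh'$ in Lemma \ref{lem:span}, where $w$ shuffles the three blocks in each level of $Y_\bk$ and $h'$ acts within the blocks. By (R4) and (R5), dots and crossings on the left ends of nested cups can be moved to the right ends, at the cost of changing $\bk$. So we may assume that $h'$ is the identity on all left ends, and we expand it in the basis (K1) on the other blocks.

The resulting diagrams are indexed by $\bk$, a permutation $Y_\bk\to W$ preserving the order of the left ends, and a number of dots on each strand. The first two data are equivalent to an admissible pattern $\pi$, with $\bk$ read off from the left ends of its cups. No two strands cross twice, so the undotted diagram has degree $\deg\pi$. Now apply Proposition \ref{prop:form}.
\end{proof}

\subsection{Nondegeneracy}
We extend the polynomial representation of \cite{KL1,Rou} to patterns. Fix a decreasing word $Y$. For a pattern $\pi$, let $\kf(\pi)$ be the field of rational functions with one variable for each strand. Put
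\[\cV(W)=\bigoplus_{\pi:Y\to W}\kf(\pi)\,[\pi],\]
where the sum is over all patterns, admissible or not.

Let $x_k$ act on $\kf(\pi)[\pi]$ by the variable of the strand in position $k$. Let $s_k$ exchange positions $k$ and $k+1$, with the variables remaining attached to their strands. Let $\eta$ act by adding a cup, and hence a new variable. For $i\ne j$, choose polynomials with $R_{ij}(u,v)R_{ji}(v,u)=Q_{ij}(u,v)$, for example with one factor equal to $1$. Put $R_{ii}=(u-v)^{-1}$. On adjacent letters $a=(i,m)$ and $b=(j,n)$ with $m\geq n$, define
\begin{equation}\label{eq:rep}
\tau_k=\bigl(s_k+(-1)^n\delta_{ab}\bigr)\circ R_{ij}(x_k,x_{k+1})^{(-1)^{m-n}}.
\end{equation}
The two positions lie on the same strand only if $\varepsilon_{ab}=1$. The last factor is then $x_k-x_{k+1}$, so we never divide by zero.

\begin{lem}
These formulas define a linear functor $\cV$ from $\cA$ to vector spaces.
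\end{lem}
\begin{proof}
Operators acting in disjoint places commute. Relations (R1) and (R2), and (R3) within one level, are the usual identities in the polynomial representation of a KLR algebra. Consider (R3) with more than one level. If the letters are distinct, both sides are the same permutation times the same three factors. If two letters agree, moving the third strand across them multiplies by a function symmetric in their variables, and this commutes with their crossing.

Relation (R4) holds because the two ends of a cup have the same variable. In (R5), both sides add two cups. If $i\neq j$, both give the crossed pair with coefficient $R_{ij}(z_i,z_j)$, where $z_i,z_j$ are the new variables. If $i=j$, both give
\[(x_2-x_1)^{-1}\bigl([\text{crossed}]+(-1)^n[\text{nested}]\bigr).\]
In (R6), the strand $c$ crosses the two ends of the cup. Their levels have opposite parity, so the two factors in \eqref{eq:rep} cancel. If the first crossing has equal letters, its extra term leaves the cup in place, and the second crossing kills this term by (R4).
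\end{proof}

\begin{thm}\label{thm:hom}
Let $Y$ be a decreasing word.
\begin{enumerate}
\item For every word $W$ we have $\grdim\cA(Y,W)=(Y,W)_\Z$. If $W$ is decreasing, the spanning set of Corollary \ref{cor:upper} is a basis.
\item Let $W=W_1E_aE_bW_2$ and $W'=W_1E_bE_aW_2$, where $a$ has higher level than $b$. The sequence
\begin{equation}\label{eq:ses}
0\to\varepsilon_{ab}\,\kf[x]\otimes\cA(Y,W_1W_2)\to\cA(Y,W)\xrightarrow{\ \tau\ }q^{-t_{ab}}\cA(Y,W')\to0
\end{equation}
is exact, where $x^k$ acts by inserting a cup with $k$ dots.
\end{enumerate}
\end{thm}
\begin{proof}
Put $g(W)=(Y,W)_\Z$ and $e(W)=\grdim\cA(Y,W)$. Let $e'(W)\leq e(W)$ be the series whose coefficient of $q^r$ is the rank of the map $\cA(Y,W)_r\to\cV(W)$, $f\mapsto f[\mathrm{id}_Y]$. We prove $e'=e=g$ by induction on the length of $W$.

The sequence \eqref{eq:ses} is a complex by (R4). Its last map is surjective by Lemma \ref{lem:span}, since $\psi_{W'}=\tau\psi_W$. When $\varepsilon_{ab}=1$, its first map is injective in each degree, even after evaluation in $\cV(W)$. This follows from the induction hypothesis for $W_1W_2$, because the cup carries a new variable. For $f=e$ and for $f=e'$ we obtain
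\[q^{-t_{ab}}f(W')\leq f(W)-\frac{\varepsilon_{ab}}{1-q_i^2}\,g(W_1W_2).\]
By \eqref{eq:boson}, equality holds here for $f=g$. Therefore
\begin{equation}\label{eq:defect}
(g-f)(W)\leq q^{-t_{ab}}(g-f)(W').
\end{equation}

Every word $W$ lies on a chain of such steps from $W^\downarrow$ to $W^\uparrow$. At the start of the chain, $g-f\geq0$ by Corollary \ref{cor:upper}. We claim that $g-f\leq0$ at the end.

An admissible pattern with increasing target has no cups. So the admissible patterns $Y\to W^\uparrow$ correspond to the permutations $w$ carrying $Y$ to $W^\downarrow$. The morphism $\psi_{W^\uparrow}\tau_wx^{\mathbf a}$ sends $[\mathrm{id}_Y]$ to the pattern of $w$, with coefficient $x^{\mathbf a}$ times a nonzero function depending only on $w$, plus patterns of shorter permutations. These images are linearly independent, so $e'(W^\uparrow)\geq g(W^\uparrow)$ by Proposition \ref{prop:form}. This proves the claim.

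It now follows from \eqref{eq:defect} that $g-f=0$ along the whole chain. This proves (1), and (2) follows by comparing graded dimensions.
\end{proof}

\subsection{Localizing}
Let $\cA^\oplus$ be the category of direct summands of finite sums of objects $V\otimes W$, where $V$ is Laurentian and $W$ is a word. Its morphisms $V\otimes W\to V'\otimes W'$ are the degree zero maps $V\to V'\otimes\cA(W,W')$. It is a graded additive monoidal category. Let $\cP$ be the full subcategory defined in the same way using only decreasing words. When $a$ has higher level than $b$, we have the complex
\[\rho_{ab}=\bigl(\varepsilon_{ab}\,\kf[x]\otimes\1\to E_aE_b\to q^{-t_{ab}}E_bE_a\bigr).\]

\begin{defn}
Let $\cN\subset K^b(\cA^\oplus)$ be the thick subcategory generated by the complexes $V\otimes W_1\rho_{ab}W_2$. The \emph{bosonic extension category} is the Verdier quotient $\cT=\cT(C)=K^b(\cA^\oplus)/\cN$.
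\end{defn}

The subcategory $\cN$ is a two-sided ideal, so $\cT$ is monoidal. To describe $\cT$, form the locally unital algebra
\[\hH=\bigoplus_{Y,Y'\text{ decreasing}}\cA(Y,Y').\]
Let $1_\nu$ be the sum of the identities of the decreasing words of content $\nu$. By Theorem \ref{thm:hom}, $1_\nu\hH1_\nu=H_\nu$, and a nonzero morphism between different contents strictly increases length. Such morphisms span an ideal $J$ with $\hH/J=\bigoplus_\nu H_\nu$.

An object $X$ of $\cA^\oplus$ gives an $\hH$-module $\underline X=\bigoplus_Y\Hom^\bullet(Y,X)$, with $Y$ decreasing. This module is Laurentian and is supported on finitely many contents. It is projective if $X\in\cP$.

\begin{thm}\label{thm:loc}
The functor $K^b(\cP)\to\cT$ is an equivalence. The functor $X\mapsto\underline X$ identifies $\cT$ with a thick subcategory of the derived category $D(\hH)$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:hom}(2), $\underline N$ is acyclic for all $N\in\cN$. For $X\in K^b(\cP)$ and any complex $X'$, the Yoneda lemma gives $\Hom(X,X')=\Hom_{D(\hH)}(\underline X,\underline X')$. In particular $\Hom(X,\cN)=0$, so $K^b(\cP)\to\cT$ is fully faithful.

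The category $K^b(\cP)$ is idempotent complete because $\cP$ is \cite[Theorem 2.8]{BS}. Its essential image is therefore thick. The complexes $\rho_{ab}$ express any word in terms of decreasing words, by induction on the length and on the number of pairs of letters whose levels are strictly increasing. So the image contains all $V\otimes W$, and hence is all of $\cT$. The second statement follows.
\end{proof}

Thus, if $Y$ is decreasing, $\Hom^\bullet_\cT(Y,W[s])$ is $\cA(Y,W)$ for $s=0$ and vanishes otherwise. This proves Theorem A(2).

\subsection{Identification of \texorpdfstring{$K_0$}{K0}}
The Grothendieck ring of $\cT$ is an $\hA$-algebra, with $\grdim(V)[X]=[V\otimes X]$. Let ${}_{\hA}B_\Z(C)$ be the $\hA$-subalgebra of $\Q((q))\otimes_{\Q(q)}B_\Z(C)$ generated by the divided powers of the $E_a$. Call an object of $\cT$ \emph{perfect} if it is isomorphic to a bounded complex of finitely generated projective $\hH$-modules.

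Let $\bb=(b_n)$ be a sequence in $S$ with $b_n=1$ for almost all $n$. Regarding $b_n$ as a projective module, put
\[\Delta_\bb=\cdots\iota_1(b_1)\,\iota_0(b_0)\cdots,\qquad\nabla_\bb=\cdots\iota_0(b_0)\,\iota_1(b_1)\cdots.\]

\begin{thm}\label{thm:K0}
The assignment $E_a\mapsto[E_a]$ induces an isomorphism of $\hA$-algebras ${}_{\hA}B_\Z(C)\simeq K_0(\cT)$, and the $[\Delta_\bb]$ form a basis. If $X$ is perfect and $X'$ is any object, then
\begin{equation}\label{eq:euler}
\sum_s(-1)^s\grdim\Hom^\bullet_\cT(X,X'[s])=([X],[X'])_\Z.
\end{equation}
\end{thm}
\begin{proof}
On any finite set of contents, $\hH$ is Laurentian and $J$ is nilpotent. By (K2), the simple $\hH$-modules are therefore the outer tensor products of simple KLR modules, and their projective covers are the shifts of the $\Delta_\bb$. By the graded Nakayama lemma, an object of $\cP$ is a finite sum $\bigoplus_\bb V_\bb\otimes\Delta_\bb$, where the Laurentian spaces $V_\bb$ are determined by its head. So $K_0(\cT)=K_0(K^b(\cP))$ is free over $\hA$ on the $[\Delta_\bb]$.

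The classes $[E_a]$ satisfy the Serre relations by (K2), and they satisfy \eqref{eq:boson} because $\rho_{ab}$ vanishes in $\cT$. We obtain a homomorphism from $B_\Z(C)$ after extending scalars to $\Q((q))$. It sends the basis of decreasing products of the $G_n(b_n)$ to the basis $[\Delta_\bb]$, so it is an isomorphism. By (K2), the divided powers map into $K_0(\cT)$ and generate it over $\hA$.

Both sides of \eqref{eq:euler} depend only on classes, are $q$-antilinear in the first argument, and are $\hA$-linear in the second. They agree on decreasing words by Theorem \ref{thm:hom}. Each $[\Delta_\bb]$ is a $\Q(q)$-linear combination of such words, so they agree in general.
\end{proof}

\begin{rem}
The constructions of this section also apply to any interval of levels. For two levels they give a categorification of $B(C)$ which differs from Qunell's: here $\Hom^\bullet(E_{i,1}E_{i,0},\1)=0$, so the boson relation does not split. We work over $\hA$ rather than the ring $\bA[(1-q_i^2)^{-1}]$ of \cite{Qu} because larger denominators occur. For example, $E_{i,1}^{(2)}E_{i,0}^{(2)}$ has constant term $1/((1-q_i^2)(1-q_i^4))$.
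\end{rem}

\subsection{Applications to bases}
Let $\cE$ be the category of Laurentian $\hH$-modules $M$, supported on finitely many contents, such that each $M1_\nu$ is projective over $H_\nu$. It is closed under extensions and summands, so it is an exact category.

\begin{thm}\label{thm:exact}
The category $\cE$ is a monoidal subcategory of $\cT$ which contains all words, and its product is exact in each variable. The $\nabla_\bb$ are indecomposable objects of $\cE$, and every object of $\cE$ has a finite filtration with subquotients $V\otimes\nabla_\bb$. The classes $[\nabla_\bb]$ form the basis $S_\Z$ of $K_0(\cE)=K_0(\cT)$.
\end{thm}
\begin{proof}
Let $W$ be increasing of content $\nu$. By Lemma \ref{lem:span} and Theorem \ref{thm:hom}, the morphism $\psi_W$ identifies $\underline W$ with a shift of $1_{W^\downarrow}H_\nu$, on which $J$ acts by zero. This identification commutes with dots and with crossings in one level. So the $\nabla_\bb$ are, up to shift, the indecomposable projective modules over the algebras $H_\nu$.

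For $M\in\cE$, the submodules $\bigoplus_{|\nu|\leq\ell}M1_\nu$ form a finite filtration whose subquotients are sums of objects $V\otimes\nabla_\bb$. In particular $M\in\cT$. The statement about $K_0(\cE)$ follows, because the $[\nabla_\bb]$ are linearly independent. They span $K_0(\cT)$, since every word lies in $\cE$ by \eqref{eq:ses} and induction.

A product $\nabla_\bb\nabla_{\bb'}$ is a summand of a shifted word, so it lies in $\cE$. By the filtrations, $\cE$ is closed under products. The product is exact because a triangle whose terms are modules is a short exact sequence.
\end{proof}

The structure constants of $S_\Z$ are thus the graded multiplicities in the filtration of $\nabla_\bb\nabla_{\bb'}$. This gives a categorical meaning to the positivity proved in \cite{Qu}.

\section{Duality and the abelian category}\label{sec:dual}
\subsection{Koszul objects}
Let $L_{i,n}$ be the cone of $x:q_i^2E_{i,n}\to E_{i,n}$, and for a word $W$ let $L_W$ be the corresponding product of cones. Thus $L_W$ is the Koszul complex $W\otimes\bigwedge(\theta_1,\theta_2,\dots)$, where $\theta_k$ has cohomological degree $-1$ and differential $x_k$. Let $\cR=\cR(C)$ be the thick subcategory of $\cT$ generated by the shifts of the $L_W$. It is monoidal.

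The maps in \eqref{eq:ses} commute with the dots, so they extend to the Koszul complexes. With $W$ and $W'$ as in Theorem \ref{thm:hom}, we obtain $L_W\simeq q^{-t_{ab}}L_{W'}$ if $\varepsilon_{ab}=0$. If $\varepsilon_{ab}=1$, we obtain a triangle
\begin{equation}\label{eq:tri}
K\otimes L_{W_1W_2}\to L_W\to q_i^{-2}L_{W'}\to,\qquad K=\kf[x]\otimes\textstyle\bigwedge(\theta,\theta')\simeq\kf\oplus q_i^2\kf[1],
\end{equation}
where $\theta$ and $\theta'$ both have differential $x$. Hence $\cR$ is generated by the $L_W$ with $W$ decreasing, and also by those with $W$ increasing.

Let $\cR_\nu\subset D(H_\nu)$ consist of the perfect complexes with finite-dimensional cohomology. For a decreasing word $Y$ of content $\nu$, let $\Pi_Y$ be the quotient of $1_YH_\nu$ by the images of the dots on $Y$. By (K1), it is finite-dimensional and is resolved by the Koszul complex.

\begin{lem}\label{lem:strata}
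The category $\cR_\nu$ is the thick subcategory generated by the shifts of the $\Pi_Y$. Its inclusion into the perfect complexes induces an isomorphism on $\Q(q)\otimes K_0$.
\end{lem}
\begin{proof}
Let $f_1,\dots,f_r$ be the elementary symmetric polynomials in the dots of each letter, which are central. Write $K(f^N)$ for the Koszul complex on their $N$th powers. If $M\in\cR_\nu$, then $\End^\bullet(M)$ is finite-dimensional, so all $f_k^N$ act by zero for large $N$. Then $M$ is a summand of $M\otimes K(f^N)$. Since $M$ is perfect, this complex lies in the thick subcategory generated by the shifts of the $1_YH_\nu\otimes K(f^N)$. Each of these is filtered by shifts of $\Pi_Y$, because the polynomial ring modulo the $f_k^N$ is finite-dimensional.

The functor $-\otimes K(f)$ sends perfect complexes to $\cR_\nu$. Its composites with the inclusion, in both orders, act on $K_0$ by the nonzero scalar $\prod_k(1-q^{\deg f_k})$.
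\end{proof}

Let $\Delta_\nu=-\otimes^{\mathbf L}_{H_\nu}1_\nu\hH$, with right adjoint $j_\nu^!X=X1_\nu$. Let $\nabla_\nu$ be restriction along $\hH\to H_\nu$, with left adjoint $j_\nu^*=-\otimes^{\mathbf L}_{\hH}H_\nu$. The composites $j_\mu^*\Delta_\nu$ and $j_\mu^!\nabla_\nu$ are the identity if $\mu=\nu$, and zero otherwise. On an outer tensor product of perfect complexes, $\Delta_\nu$ gives the decreasing product of their images under the $\iota_n$. By the proof of Theorem \ref{thm:exact}, $\nabla_\nu$ gives the increasing product, up to a power of $q$.

In particular, $L_Y=\Delta_\nu\Pi_Y$ for decreasing $Y$, and $L_{Y^\uparrow}$ is a shift of $\nabla_\nu\Pi_Y$. By Lemma \ref{lem:strata}, the four functors restrict to $\cR$ and $\cR_\nu$. Filtering by length shows that $X\in\cR$ is a finite iterated extension of the $\Delta_\nu j_\nu^*X$, and also of the $\nabla_\nu j_\nu^!X$.

Let $\cR_{\leq\ell}$ consist of the $X\in\cR$ with $j_\nu^!X=0$ for $|\nu|>\ell$. On this subcategory $j_\nu^*=j_\nu^!$ for $|\nu|=\ell$, so these functors have fully faithful left and right adjoints. We obtain recollements
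\begin{equation}\label{eq:rec}
\cR_{\leq\ell-1}\longrightarrow\cR_{\leq\ell}\longrightarrow\bigoplus_{|\nu|=\ell}\cR_\nu.
\end{equation}

\subsection{Rigidity}
\begin{lem}\label{lem:dual}
The object $q_i^{-2}L_{i,n+1}[-1]$ is right dual to $L_{i,n}$.
\end{lem}
\begin{proof}
Write $E=E_{i,n}$, $L=L_{i,n}$, $L'=L_{i,n+1}$ and $L^\vee=q_i^{-2}L'[-1]$. Since $\cA(E,E)=\kf[x]$, we have $\End(L)=\kf$, and likewise $\End(L^\vee)=\kf$. By (R4), $\eta\otimes(\theta_1-\theta_2)$ is a cycle in $L'L$. It defines $u:\1\to L^\vee L$. Let $c:LL^\vee\to\1$ be the connecting morphism of the triangle
\[K\otimes\1\to L'L\to q_i^{-2}LL'\to\]
followed by the augmentation $K\to\kf$.

We compute the scalar $z=(cL)\circ(Lu)$, up to sign, on the class of $\mathrm{id}_E$ in $\Hom(E,L)=\kf$. The morphism $Lu$ sends this class to the cycle $(E\eta)\otimes(\theta_2-\theta_3)$ in $\cA(E,LL'L)$. By (R6), this cycle lifts along $\tau_1$ to the element $\tau_2(\eta E)\otimes(\theta_1-\theta_3)$ of $\cA(E,L'LL)$. By (R4) and (R1), the differential of the lift is
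\[(x_1-x_3)\tau_2(\eta E)=(\tau_2x_2-x_3\tau_2)(\eta E)=(-1)^n\,\eta E.\]
This is the image of $(-1)^n\otimes\mathrm{id}_E\in K\otimes\cA(E,L)$. Hence $z=\pm1$, and we rescale $c$ so that $z=1$.

The other zigzag $z'=(L^\vee c)\circ(uL^\vee)$ then satisfies $(z'L)\circ u=u$. Since $z'$ is a scalar and $u\neq0$, we have $z'=1$.
\end{proof}

\begin{thm}\label{thm:rigid}
The category $\cR$ is rigid, and $\bigoplus_s\Hom^\bullet(X,X'[s])$ is finite-dimensional for all $X,X'\in\cR$. There is an isomorphism $\Q(q)\otimes_\bA K_0(\cR)\simeq B_\Z(C)$ under which right duality induces $\mathcal D$ and the Euler form is $(*,*)_\Z$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:dual}, every $L_W$ has left and right duals in $\cR$. It remains to pass to cones and summands, for which we use the standard argument. The bounded complexes over $\cA^\oplus$ form a monoidal dg category and $\cN$ is an ideal. So $\cT$ is the homotopy category of a monoidal stable $\infty$-category \cite[Section 4.1.7]{Lur}. In its Ind-completion, $X\otimes-$ has a right adjoint $[X,-]$, which depends exactly on $X$. The object $X$ has a right dual precisely when $[X,\1]Z\to[X,Z]$ is an equivalence for all $Z$. This condition passes to cones and summands, and the duals are the corresponding fibers and summands. Left duals are treated in the same way. Thus $\cR$ is rigid.

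The objects of $\cR$ are perfect, and the filtration by the $\nabla_\nu j_\nu^!X'$ shows that they have finite-dimensional cohomology. This gives the finiteness of the Hom spaces. By \eqref{eq:rec}, the functors $\Delta_\nu$ identify $K_0(\cR)$ with $\bigoplus_\nu K_0(\cR_\nu)$. The isomorphism and the statement about the form now follow from Lemma \ref{lem:strata} and Theorem \ref{thm:K0}. Finally, duality reverses products, inverts $q$, and sends $(1-q_i^2)E_{i,n}$ to $(1-q_i^{-2})E_{i,n+1}$. So it induces $\mathcal D$.
\end{proof}

\subsection{The heart in finite type}
Assume that $C$ is of finite type. By (K4), $\cR_\nu$ contains all finite-dimensional $H_\nu$-modules, and these form the heart of a bounded $t$-structure on it. Put $p(\nu)=\sum_{n\text{ odd}}|\nu_n|$. Gluing along \eqref{eq:rec} by \cite[Theorem 1.4.10]{BBD} gives a bounded $t$-structure with
\[\cR^{\leq0}=\{X: j_\nu^*X\in D^{\leq p(\nu)}\text{ for all }\nu\},\qquad
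\cR^{\geq0}=\{X: j_\nu^!X\in D^{\geq p(\nu)}\text{ for all }\nu\}.\]
Let $\cF=\cF(C)$ be its heart. For a finite-dimensional $H_\nu$-module $M$, put
\[\Delta(M)=\Delta_\nu(M)[-p(\nu)],\qquad\nabla(M)=\nabla_\nu(M)[-p(\nu)].\]
Then $\cR^{\leq0}$ is the closure under extensions of the $\Delta(M)[s]$ with $s\geq0$. Similarly, $\cR^{\geq0}$ is the closure of the $\nabla(M)[s]$ with $s\leq0$.

\begin{lem}\label{lem:texact}
Each of $\cR^{\leq0}$ and $\cR^{\geq0}$ is closed under the monoidal product.
\end{lem}
\begin{proof}
For $W$ of content $\nu$, put $F_W=L_W[-p(\nu)]$. We first show that $F_W\in\cF$, by induction on the length of $W$. A cup has exactly one end of odd level, so \eqref{eq:tri} becomes
\[F_{W_1W_2}[-1]\oplus q_i^2F_{W_1W_2}\to F_W\to q_i^{-2}F_{W'}\to.\]
Thus $F_W\in\cR^{\leq0}$ implies $F_{W'}\in\cR^{\leq0}$, and $F_{W'}\in\cR^{\geq0}$ implies $F_W\in\cR^{\geq0}$. For decreasing $W$ we have $F_W=\Delta(\Pi_W)\in\cR^{\leq0}$. For increasing $W$, the object $F_W$ is a shift in $q$ of $\nabla(\Pi_{W^\downarrow})\in\cR^{\geq0}$. So all $F_W$ lie in $\cF$.

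Now fix $\nu$ and $\nu'$. Let $r\geq0$ be the least integer such that $\Delta(M)\Delta(M')\in\cR^{\leq r}$ for all finite-dimensional modules $M,M'$ over $H_\nu,H_{\nu'}$. It exists because there are finitely many simple modules up to shift.

Suppose that $M$ and $M'$ are simple. Each contains a nonzero homogeneous vector killed by all dots, so up to shift there are surjections $\Pi_Y\to M$ and $\Pi_{Y'}\to M'$. Call their kernels $N$ and $N'$. Then $\Delta(M)\Delta(M')$ is an iterated extension of
\[\Delta(\Pi_Y)\Delta(\Pi_{Y'})\simeq F_{YY'},\qquad\Delta(\Pi_Y)\Delta(N')[1],\qquad\Delta(N)\Delta(M')[1].\]
Hence $r\leq\max(0,r-1)$, so $r=0$. This proves the claim for $\cR^{\leq0}$.

By (K3), the linear dual of $\Pi_Y$ is a shift of another module of the same form. So each simple module also embeds into a shift of some $\Pi_Y$. The same argument, with $\nabla$ and cokernels in place of $\Delta$ and kernels, proves the claim for $\cR^{\geq0}$.
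\end{proof}

\begin{thm}\label{thm:heart}
Let $C$ be of finite type.
\begin{enumerate}
\item The category $\cF$ is a graded, rigid, monoidal abelian category of finite length, with exact product.
\item For each $n$ there is an exact, fully faithful monoidal functor $\phi_n$ from finite-dimensional KLR modules to $\cF$.
\item Let $M_n$ be simple KLR modules, almost all equal to the unit. Then $\cdots\phi_1(M_1)\phi_0(M_0)\cdots$ has a simple head. Up to shifts, this is a bijection from such sequences to the simple objects of $\cF$.
\item $K_0(\cF)\simeq\Lambda(C)$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:texact}, multiplication on either side by $X\in\cF$ is $t$-exact. So $\cF$ is monoidal with exact product. The functor $X^\vee\otimes-$ is right adjoint to $X\otimes-$, so it is left $t$-exact and $X^\vee\in\cR^{\geq0}$. The functor $-\otimes X^\vee$ is left adjoint to $-\otimes X$, so it is right $t$-exact and $X^\vee\in\cR^{\leq0}$. Left duals are treated in the same way. Hence $\cF$ is rigid.

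If $\nu$ is concentrated in level $n$, then $\Delta_\nu=\nabla_\nu$. So $\phi_n(M)=\Delta(M)=\nabla(M)$ lies in $\cF$, and $\phi_n$ is exact and fully faithful. It is monoidal because $\iota_n$ is monoidal and $p$ is additive. This proves (2).

For $M=\boxtimes_nM_n$, the objects $\Delta(M)$ and $\nabla(M)$ are products of the $\phi_n(M_n)$, so they lie in $\cF$. They are therefore the two extensions ${}^pj_!M$ and ${}^pj_*M$ for \eqref{eq:rec}. By \cite[1.4.23--1.4.26]{BBD}, the simple objects of $\cF$ are the images of $\Delta(M)\to\nabla(M)$ with $M$ simple, and they are distinct for distinct $M$. Moreover, $\Delta(M)$ has no nonzero quotient supported on shorter contents, so this image is its head. Finite length follows by induction on $\ell$ in \eqref{eq:rec}. This proves (1) and (3).

Finally, $K_0(\cF)=K_0(\cR)$ has a basis given by the $[\Delta(M)]$ with $M$ simple, taken up to shift. The class of $\phi_n(M_n)$ is $\pm G_n([M_n])$. By (K2) and Theorem \ref{thm:rigid}, this identifies $K_0(\cF)$ with $\Lambda(C)$.
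\end{proof}

\begin{cor}
In every finite type, $\Lambda(C)$ has an $\bA$-basis whose structure constants lie in $\N[q,q^{-1}]$ and which is permuted by $\mathcal D$ up to powers of $q$.
\end{cor}
\begin{proof}
Take the classes of the simple objects of $\cF$.
\end{proof}

\section{Obstructions}\label{sec:obs}
\subsection{Additive categorifications}
\begin{prop}\label{prop:noadd}
In a graded additive monoidal category, let $E_1$ be right dual to $E_0$, and let $E_2$ be right dual to $E_1$. If $q^r\1$ is a direct summand of $E_1E_0$, then $q^{-r}\1$ is a direct summand of $E_1E_2$.
\end{prop}
\begin{proof}
The right dual of $E_1E_0$ is $E_1E_2$, and that of $q^r\1$ is $q^{-r}\1$. Dualize the inclusion of the summand and the projection onto it.
\end{proof}

Suppose that $S_\Z$ is given by the indecomposable objects of an additive categorification. By \eqref{eq:boson}, $\1$ is a summand of $E_{i,1}E_{i,0}$. If the generators are adjoint, then $\1$ is also a summand of $E_{i,1}E_{i,2}$. But the class of this product is, up to shift, an element of $S_\Z$ different from $1$. This contradiction proves Theorem C(1). In particular, no such category contains $\mathcal B(C)$ on both pairs of levels $\{0,1\}$ and $\{1,2\}$.

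\subsection{The lattice outside finite type}
\begin{thm}\label{thm:lattice}
The lattice $\Lambda(C)$ is closed under multiplication if and only if $C$ is of finite type.
\end{thm}
\begin{proof}
In finite type this follows from Theorem \ref{thm:heart}. Assume that $C$ is not of finite type.

\emph{Step 1: reduction to Lusztig's form.} For $\gamma=\sum\gamma_i\alpha_i\in\N[I]$, put $N_\pm=\frac12(\gamma,\gamma)\pm\sum_i\gamma_id_i$. For any sequence $\bi$ of weight $\gamma$ we have $N_-=\sum_{k<l}(\alpha_{i_k},\alpha_{i_l})$. Composing the permutations in \eqref{eq:lus} with the longest permutation gives
\begin{equation}\label{eq:bar}
\overline{(u,v)_L}=(-1)^{|\gamma|}q^{N_+}(\rev\bar u,\bar v)_L\qquad(u,v\in U^+_\gamma).
\end{equation}
The algebra $B_\Z(C)$ has a $q$-antilinear anti-involution fixing the generators, and it exchanges the two orders. So the constant term of $G_0(u)G_1(v)$ for the decreasing order is the conjugate of
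\[(G_0(v),G_0(\rev\bar u))_\Z=(\bar v,\rev\bar u)_L.\]
By \eqref{eq:bar}, this constant term is $(-1)^{|\gamma|}q^{N_+}(u,v)_L$. The elements of $\Lambda(C)$ have constant terms in $\bA$. It therefore suffices to find a homogeneous $\xi\in U_\bA^*$ with $(\xi,\xi)_L\notin\bA$.

\emph{Step 2: the choice of weight.} A Dynkin diagram which is not of finite type contains an affine diagram, if we allow the multiplicities of edges to be lowered; see the classification in \cite[Section 4.8]{Kac}. That is, there is an affine Cartan matrix $C'$ on a subset of $I$ with $C_{ij}\leq C'_{ij}$ on that subset. Let $\gamma$ be the minimal positive null vector of $C'$. Its support is connected, and $\gamma_o=1$ for some vertex $o$. We have $(\alpha_i,\gamma)\leq0$ for all $i\in I$, and hence $(\gamma,\gamma)\leq0$.

Put $\mathcal I=\sum_{j\neq o}E_jU^+$, and let $U'$ be the subalgebra generated by the $E_j$ with $j\neq o$. By the Serre relations, the part of $U^+/\mathcal I$ of degree one in $E_o$ is $U'/\sum_jE_j^{1-C_{jo}}U'$. After applying $\rev$, this is the integrable highest weight module for $I\setminus\{o\}$ whose highest weight $\lambda$ has coordinates $-C_{jo}$. The weight $\lambda-(\gamma-\alpha_o)$ is dominant, and each component of the support of $\gamma-\alpha_o$ contains a vertex adjacent to $o$. So this weight occurs in the module \cite[Proposition 11.2]{Kac}. Thus $\mathcal I_\gamma\neq U^+_\gamma$.

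The canonical basis is an $\bA$-basis of $U_\bA^+$. It is bar-invariant, it contains a basis of $\mathcal I$, and its Gram matrix is congruent to the identity modulo $q\Z[[q]]$ \cite[Chapter 14]{Lus}. Let $\xi\in U_\bA^*$ be the dual basis element corresponding to a canonical basis element of weight $\gamma$ outside $\mathcal I$. Then
\[(\xi,\mathcal I)_L=0,\qquad(\xi,\xi)_L\in1+q\Z[[q]],\qquad\overline{(\xi,v)_L}=(\xi,\bar v)_L\quad\text{for all }v.\]

\emph{Step 3: a functional equation.} For sequences $\bj$ in $I\setminus\{o\}$, define
\[y_\emptyset=E_o,\qquad y_{\bj j}=y_\bj E_j-q^{-(\beta,\alpha_j)}E_jy_\bj,\]
where $\beta$ is the weight of $y_\bj$. The adjoint of left multiplication by $E_k$ is a twisted derivation, and for $k\ne o$ it kills every $y_\bj$, by induction. So the $y_\bj$ are orthogonal to $\mathcal I$. Also $y_\bj\equiv\bar y_\bj\equiv E_oE_\bj$ modulo $\mathcal I$. Counting dimensions, the $y_\bj$ of weight $\gamma$ span the orthogonal complement of $\mathcal I_\gamma$.

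For these elements, induction gives $\rev\bar y_\bj=(-1)^{|\gamma|-1}q^{N_-}y_\bj$. By \eqref{eq:bar},
\[\overline{(y_\bj,v)_L}=-q^{(\gamma,\gamma)}(y_\bj,\bar v)_L\qquad(v\in U^+_\gamma).\]
Write $\xi=\sum c_\bj y_\bj$ and put $\xi'=\sum\bar c_\bj y_\bj$. The last identity gives $(\xi,\bar v)_L=-q^{(\gamma,\gamma)}(\xi',\bar v)_L$ for all $v$. Hence $\xi'=-q^{-(\gamma,\gamma)}\xi$. Since $\bar\xi\equiv\xi'$ modulo $\mathcal I$, the function $f=(\xi,\xi)_L$ satisfies
\[f(q^{-1})=(\xi,\bar\xi)_L=(\xi,\xi')_L=-q^{-(\gamma,\gamma)}f(q).\]
If $f$ were a Laurent polynomial, the left side would have constant coefficient $1$. The right side would have constant coefficient $0$ or $-1$, because $(\gamma,\gamma)\leq0$ and $f\in1+q\Z[[q]]$. So $f\notin\bA$.
\end{proof}

\begin{ex}
In type $A_1^{(1)}$ with $I=\{i,j\}$, take
\[\xi=\frac{(1-q^2)^2}{1-q^4}(E_iE_j-q^2E_jE_i).\]
Then $(\xi,E_iE_j)_L=1$ and $(\xi,E_jE_i)_L=0$, so $\xi\in U_\bA^*$. The product $G_0(\xi)G_1(\xi)$ has constant term $q^2(1-q^2)/(1+q^2)$ for the decreasing order, so it does not lie in $\Lambda(C)$.
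\end{ex}

\begin{rem}
The introduction to the arXiv version of \cite{KKOP} states that the lattice is a subalgebra for arbitrary $C$. By Theorem \ref{thm:lattice}, that statement requires the finite type hypothesis. The only result of \cite{KKOP} used in our proofs is the decomposition of $B_\Z(C)$ as a vector space, which is unaffected.
\end{rem}

\begin{thebibliography}{KKOP}
\bibitem[BS]{BS} P. Balmer and M. Schlichting, \emph{Idempotent completion of triangulated categories}, J. Algebra 236 (2001).
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[Bi]{Bi} Y. Bi, \emph{Quantum cluster structures on bosonic extensions}, arXiv:2610.40058.
\bibitem[BKM]{BKM} J. Brundan, A. Kleshchev and P. J. McNamara, \emph{Homological properties of finite-type Khovanov--Lauda--Rouquier algebras}, Duke Math. J. 163 (2014).
\bibitem[HL]{HL} D. Hernandez and B. Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. 701 (2015).
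\bibitem[JLO]{JLO} I.-S. Jang, K.-H. Lee and S.-j. Oh, \emph{Quantization of virtual Grothendieck rings and their structure including quantum cluster algebras}, Comm. Math. Phys. 405 (2024).
\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
\bibitem[KKK]{KKK} S.-J. Kang, M. Kashiwara and M. Kim, \emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras}, Invent. Math. 211 (2018).
\bibitem[Kas]{Kas} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. 63 (1991).
\bibitem[KKOP]{KKOP} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Global bases for bosonic extensions of quantum unipotent coordinate rings}, arXiv:2406.13160.
\bibitem[Kat]{Kat} S. Kato, \emph{PBW bases and KLR algebras}, arXiv:1203.5254.
\bibitem[KL1]{KL1} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009).
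\bibitem[KL2]{KL2} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups II}, Trans. Amer. Math. Soc. 363 (2011).
\bibitem[LV]{LV} A. Lauda and M. Vazirani, \emph{Crystals from categorified quantum groups}, Adv. Math. 228 (2011).
\bibitem[Lur]{Lur} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem[Lus]{Lus} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[McN]{McN} P. J. McNamara, \emph{Finite dimensional representations of Khovanov--Lauda--Rouquier algebras I: finite type}, arXiv:1207.5860.
\bibitem[Qu]{Qu} S. Qunell, \emph{Categorification of quantum boson algebras}, arXiv:2509.12163.
\bibitem[Rou]{Rou} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.
\end{thebibliography}
\end{document}
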